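\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Th}{\mathrm{Th}}

\begin{document}

\title{On quasisimple linear groups of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hiss, a finite quasisimple group embedded in a classical
group through a representation of least possible degree has a maximal
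normalizer, apart from a short list of exceptions. We give a simpler proof.
It shows that the list needs two corrections: the Janko group $J_1$ in
$\Omega_7(11)$ must be added, and the orthogonal group containing a large Ree
group is of minus type.
\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's theorem~\cite{Asch} divides the maximal subgroups of a finite
classical group into geometric subgroups and normalizers of absolutely
irreducible quasisimple groups. The former are described by Kleidman and
Liebeck~\cite{KL}. The latter are known in degree at most~$12$ through the work
of Bray, Holt and Roney-Dougal~\cite{BHRD}, but not in general; see Magaard's
survey~\cite{Kay}, and Burness and Wang~\cite{BW} for those of large order.
Hiss~\cite[Theorem~3.3]{Hiss} settled the case of a quasisimple group~$G$ acting
in the smallest projective degree of $S=G/Z(G)$. If $X$ is the smallest
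classical group containing~$G$, and $G\neq X$, then $N_X(G)$ is maximal in~$X$,
with a few explicit exceptions.

This note contains a simpler proof of that theorem. As stated in~\cite{Hiss}
(we refer to the arXiv version), the theorem is not quite correct. It omits the
exception $J_1<G_2(11)<\Omega_7(11)$, and it has $\Omega^+_{26}(q)$ where
$\Omega^-_{26}(q)$ is required. Theorem~\ref{Main} below is Hiss's statement
with these two changes and no others. Both changes are forced; see
Remark~\ref{Corrections}.

From~\cite{Hiss} we take the idea of comparing $S$ with the simple quotient~$T$
of a quasisimple overgroup of~$G$, and the observation that $S$ and~$T$ have the
same minimal degree. Hiss obtains the overgroup from Aschbacher's theorem. He
then searches for~$S$ inside each possible~$T$, using the tables of
representations of degree up to~$250$, the classification of the doubly
transitive groups, lists of maximal subgroups, and the work of Kleidman and
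Wilson~\cite{KW} on sporadic subgroups of exceptional groups.

Here the overgroup comes from a short Clifford theoretic argument, of the kind
used by Feit and Tits~\cite{FT} and by Aschbacher. It satisfies the same
hypothesis as~$G$, with the same field and the same classical group. So $S$
and~$T$ are two entries with the same~$X$ in the known list of minimal
representations, and there is nothing to search for. Once the alternating
groups are removed, the coincidences in this list are the exceptions of the
theorem and three further cases, each excluded in a few lines. The
classification of the finite simple groups enters only through Schreier's
conjecture and the standard data collected in Proposition~\ref{List}. No result
of~\cite{Hiss} is used.

\section{Minimal projective degrees}

We name the simple groups as in~\cite{Atlas,KL}, and count the Tits group
${}^2F_4(2)'$ among the exceptional groups of Lie type. The symbol $<$ denotes
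proper inclusion, and $H^\infty$ is the largest perfect subgroup of a finite
group~$H$.

\begin{dfn}[{\cite[Section~5.3]{KL}}]
For a non-abelian finite simple group~$S$ and a prime~$p$, let $R_p(S)$ be the
least~$d$ such that $S$ embeds into $\PGL_d(\overline{\F}_p)$. Let $R(S)$ be the
minimum of $R_p(S)$ over all primes~$p$.
\end{dfn}

\begin{rem}\label{Basic}
Let $G$ be quasisimple, $S=G/Z(G)$ and $n=R(S)$.

(a) If $S$ is a subgroup of a simple group~$T$, then $R_p(S)\leq R_p(T)$ for
all~$p$.

(b) Over any field $\overline{\F}_p$, the linear and projective representations
of~$G$ of degree less than~$n$ are trivial, and the non-trivial ones of
degree~$n$ are irreducible.

(c) Every action of $G$ on at most $n$ points is trivial.
\end{rem}

Part (a) is clear. A non-trivial representation as in~(b) lifts to a linear
representation of a covering group of~$S$. This group is perfect, so it acts
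non-trivially on some composition factor. Its centre acts there by scalars, so
the factor has dimension at least~$n$. For~(c), apply (b) to the permutation
module modulo the sum of the basis vectors.

The next lemma uses the standard device of comparing the conjugate powers of an
element with the Weyl group. It replaces the appeal to~\cite{KW} for the
Thompson group, and it also deals with large alternating groups.

\begin{lem}\label{Squares}
Let $T$ be a simple exceptional group of Lie type in characteristic~$\ell$, and
let $k\in\{23,27\}$ be prime to~$\ell$. Then no element of order~$k$ in~$T$ is
conjugate to its square.
\end{lem}

\begin{proof}
Suppose that $g$ is such an element. Embed $T$ into a simple algebraic group of
rank at most~$8$ over $\overline{\F}_\ell$. As $g$ is semisimple, it lies in a
maximal torus~$\mathbf{D}$. Conjugate elements of~$\mathbf{D}$ are conjugate
under the Weyl group \cite[Proposition~3.7.1]{Carter}, so $w(g)=g^2$ for some
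Weyl group element~$w$. The minimal polynomial~$f$ of~$w$ on the cocharacter
lattice is a product of distinct cyclotomic polynomials~$\Phi_d$, and
$\deg f\leq 8$. Since $f(w)$ annihilates~$\mathbf{D}$, we have $g^{f(2)}=1$.
Thus $k$ divides $f(2)$.

An odd prime $r$ divides $\Phi_d(2)$ only if $d=er^i$, where $e$ is the order
of~$2$ modulo~$r$. For $r=23$ we have $e=11$, so $\deg\Phi_d\geq10$. For $r=3$,
the only candidates of degree at most~$8$ are $\Phi_2$, $\Phi_6$ and
$\Phi_{18}$, with values $3$, $3$ and~$57$. All three must divide~$f$ if $27$
divides $f(2)$, and their degrees add up to~$9$. Both cases contradict
$\deg f\leq 8$.
\end{proof}

\section{The main result}

We work in the setting of \cite[Hypothesis~3.1]{Hiss}.

\begin{hyp}\label{Hyp}
The group $G\leq\SL(V)$ is quasisimple, where $V$ is a vector space of
dimension $n\geq5$ over a field $\F_q$ of characteristic~$p$. The simple group
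$S=G/Z(G)$ satisfies $R(S)=n$, and the representation of~$G$ on~$V$ cannot be
realized over a proper subfield of~$\F_q$. By $X$ we denote the smallest
quasisimple classical group on~$V$ that contains~$G$.
\end{hyp}

By Remark~\ref{Basic}(b), $G$ is absolutely irreducible, so an invariant form
of a given kind is unique up to scalars. Explicitly, $X=\Omega(V,Q)$ if $G$
preserves a non-degenerate quadratic form~$Q$. Failing this, $X$ is the
symplectic or special unitary group of a non-degenerate $G$-invariant
symplectic or hermitian form, and if there is none, $X=\SL(V)$.

We first recall which groups satisfy the hypothesis. In the proposition and in
Table~\ref{Tab}, the letters $n$, $p$, $q$ keep their meaning from
Hypothesis~\ref{Hyp}.

\begin{prp}\label{List}
Assume Hypothesis~\ref{Hyp} and $G\neq X$. Then one of the following holds.
\begin{enumerate}
\item $S=A_{n+2}$ with $n\geq7$, and $q=p$ divides $n+2$.
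\item $S$, $n$ and $X$ are as in Table~\ref{Tab}.
\item $(S,n)$ is one of
\begin{gather*}
(M_{11},5),\ (J_3,9),\ (\mathrm{Suz},12),\ (\mathrm{HS},20),\
(\mathrm{McL},21),\ (\Co_1,24),\\
(F_4(q),25),\ (\mathrm{Ru},28),\ (\mathrm{O'N},45),\ (\mathrm{He},50),\
(E_7(q),56),\ (\mathrm{Ly},111),\\
(J_4,112),\ (\mathrm{HN},132),\ (\Fi_{23},253),\ (\Fi_{24}',781),\
(\mathrm{B},4370),\ (\mathrm{M},196882).
\end{gather*}
\end{enumerate}
In cases {\rm(2)} and {\rm(3)}, every proper subgroup of $S$ has index greater
than $n+2$.
\end{prp}

\begin{table}[ht]
\caption{The degrees shared by several families of non-alternating groups}
\label{Tab}
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{rlll}
\hline
n & S & X & \text{conditions}\\ \hline
6 & G_2(q) & \Sp_6(q) & q\geq4\text{ even}\\
  & J_2 & \Sp_6(q) & q=4\text{ or }q\text{ odd}\\
  & M_{12} & \SL_6(3) & \\
  & M_{22} & \SU_6(2) & \\ \hline
7 & G_2(q) & \Omega_7(q) & q\text{ odd}\\
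  & {}^2G_2(q) & \Omega_7(q) & q=3^{2m+1},\ m\geq1\\
  & J_1 & \Omega_7(11) & \\ \hline
8 & \Omega_8^+(2) & \Omega_8^+(q) & q=p\text{ odd}\\
  & \Omega_8^-(q_0) & \Omega_8^+(q) & q=q_0^2\\
  & {}^3D_4(q_0) & \Omega_8^+(q) & q=q_0^3\\ \hline
11 & M_{23},\ M_{24} & \SL_{11}(2) & \\ \hline
22 & \Co_2,\ \Co_3 & \text{(not needed)} & \\ \hline
26 & F_4(q) & \text{orthogonal} & p\neq3\\
  & {}^2F_4(q)' & \text{orthogonal} & q=2^{2m+1},\ m\geq0\\
  & {}^2F_4(2)' & \text{linear or unitary} & p\text{ odd}\\ \hline
27 & E_6(q) & \SL_{27}(q) & \\
  & {}^2E_6(q_0) & \SU_{27}(q_0) & q=q_0^2\\
  & \Fi_{22} & \SU_{27}(2) & G=3.\Fi_{22}\\ \hline
248 & E_8(q) & \text{orthogonal} & \\
  & \Th & \text{orthogonal} & q=p\\ \hline
\end{array}
\]
\end{table}

\begin{proof}
This is a compilation of published results, as follows.

We have $R(A_m)\leq4$ for $m\leq8$, and $R(A_m)=m-2$ for $m\geq9$. In the latter
case the degree $m-2$ is attained only by the fully deleted permutation module
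for $p\mid m$, and by the basic spin modules of $2.A_{10}$ for $p=5$. All of
these are defined over~$\F_p$. See \cite[Section~5.3]{KL}, and~\cite{MAtl} for
$A_9$ and $A_{10}$.

If $S$ is of Lie type, then $p$ is its defining characteristic, unless $S$ is
$\Omega_8^+(2)$ or ${}^2F_4(2)'$. In the defining characteristic, $V$ is, up to
automorphisms, the natural module of a classical group, a half-spin module for
$\Omega_8^-(q_0)$, or the minimal module of an exceptional group. In the first
case $G=X$. These facts, and the fields and forms in the other two cases, are in
\cite[Section~5.4]{KL}; see in particular 5.4.6, 5.4.7, 5.4.11, 5.4.13--5.4.18
and Table~5.4.C there.

The degrees for the sporadic groups are due to Jansen~\cite{Jansen}. The fields
and forms for the sporadic groups in Table~\ref{Tab}, and for $\Omega_8^+(2)$
and ${}^2F_4(2)'$ in odd characteristic, are given by the character fields and
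indicators in~\cite{MAtl,HM}. For $3.\Fi_{22}$ see also \cite[Section~3]{BW}.

Finally, for the sporadic groups, $\Omega_8^+(2)$ and ${}^2F_4(2)'$, the least
index of a proper subgroup is at least $2n$ \cite{Atlas,Wilson}. For the other
groups in (2) and~(3), the Landazuri--Seitz bounds \cite[Theorem~5.3.9]{KL}
give $R_\ell(S)>n+1$ for all $\ell\neq p$. A proper subgroup of index at most
$n+2$ would give $R_\ell(S)\leq n+1$ for all~$\ell$.
\end{proof}

The following lemma takes the place of Aschbacher's theorem.

\begin{lem}\label{Overgroups}
Assume Hypothesis~\ref{Hyp}, and let $G\leq H\leq X$. Then $K=H^\infty$ is
quasisimple and contains~$G$. It satisfies Hypothesis~\ref{Hyp} with the same
$V$ and the same~$X$.
\end{lem}

\begin{proof}
Put $F=\overline{\F}_p$ and $\overline{V}=V\otimes F$, and let $Z$ be the group
of scalars in~$H$. We begin with a claim.
\begin{itemize}
\item[$(*)$] \emph{A non-scalar subgroup $N\leq H$ normalized by $G$ is
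irreducible on~$\overline{V}$.}
\end{itemize}
By Clifford's theorem, $\overline{V}$ is a semisimple $FN$-module, and $G$
permutes its homogeneous components transitively. There are at most $n$ of
them, hence only one by Remark~\ref{Basic}(c). So the span of~$N$ in
$\End(\overline{V})$ is a matrix algebra $M_d(F)$, where $d$ is the dimension of
an irreducible $FN$-submodule. Conjugation on this algebra gives a homomorphism
$G\to\PGL_d(F)$. It is non-trivial, since only scalars commute with~$G$. Thus
$d=n$ by Remark~\ref{Basic}(b), which proves~$(*)$.

Now let $N/Z$ be a minimal normal subgroup of $H/Z$. By $(*)$, $N$ is
irreducible, so $Z(N)=Z$. Suppose that $N/Z$ is elementary abelian of
order~$r^k$. Each $x\in N$ is an eigenvector for the conjugation action of~$N$
on $\End(\overline{V})$, with character $y\mapsto[x,y]$. Distinct cosets of~$Z$
give distinct characters, so coset representatives are linearly independent.
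Hence $r^k\leq n^2<2^n$, and $k<n$. By Remark~\ref{Basic}(b), applied in
characteristic~$r$, the group $G$ acts trivially on $N/Z$. As $G$ is perfect,
the Three Subgroups Lemma gives $[N,G]=1$. Then $N$ is scalar, a contradiction.

Thus $N=ZK_1\cdots K_k$, where the $K_i$ are commuting quasisimple groups
permuted by~$H$. As an $FN$-module, $\overline{V}$ is a tensor product of $k$
factors of dimension at least~$2$, so $k<n$. By Remark~\ref{Basic}(c), $G$
normalizes~$K_1$. By $(*)$ we get $C_H(K_1)=Z$, and in particular $k=1$. Now
$H/ZK_1$ embeds into $\Out(K_1)$, which is soluble by Schreier's conjecture.
Therefore $K=K_1$, and $K$ contains the perfect group~$G$.

The centres of $G$ and $K$ are their groups of scalars, so $S$ embeds into
$T=K/Z(K)$, and $T$ embeds into $\PGL(V)$. Hence $n=R(S)\leq R(T)\leq n$. A
realization of~$K$ over a proper subfield would restrict to one of~$G$.
Finally, $K$ preserves the form defining~$X$, if there is one, and every form
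preserved by~$K$ is preserved by~$G$. So $X$ is also the smallest classical
group containing~$K$.
\end{proof}

We come to the theorem. Cases (a)--(h) are labelled as in~\cite{Hiss}.

\begin{thm}\label{Main}
Under Hypothesis~\ref{Hyp}, at least one of the following is true.
\begin{itemize}
\item[(a)] $G=X$.
\item[(b)] $N_X(G)$ is a maximal subgroup of $X$.
\item[(c)] $n=7$, $q=3^{2m+1}$ with $m\geq1$, and
$G={}^2G_2(q)<G_2(q)<X=\Omega_7(q)$.
\item[(d)] $n=26$, $q=2^{2m+1}$ with $m\geq0$, and
$G={}^2F_4(q)'<F_4(q)<X=\Omega^-_{26}(q)$.
\item[(e)] $n=6$, $q=4$, and $G=J_2<G_2(4)<X=\Sp_6(4)$.
\item[(f)] $n=11$, $q=2$, and $G=M_{23}<M_{24}<X=\SL_{11}(2)$.
\item[(g)] $n=27$, $q=4$, and $G=3.\Fi_{22}<3.{}^2E_6(2)<X=\SU_{27}(2)$.
\item[(h)] $n=248$, $q=3$, $G=\Th$, and
$G\times2<E_8(3)\times2<X=\Omega^+_{248}(3)$.
\item[(i)] $n=7$, $q=11$, and $G=J_1<G_2(11)<X=\Omega_7(11)$.
\end{itemize}
\end{thm}

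\begin{proof}
Suppose that (a) and (b) fail. As $X$ is quasisimple, $N_X(G)\neq X$, so there
is a subgroup $H$ with $N_X(G)<H<X$. By Lemma~\ref{Overgroups}, $K=H^\infty$ is
quasisimple and contains~$G$. Since $H$ normalizes $K$ but not~$G$, we have
$G<K<X$. The embedding of $S$ into $T=K/Z(K)$ is proper, for otherwise
$K=GZ(K)$ and $K=K'=G$. By the same lemma, \emph{both $S$ and $T$ occur in
Proposition~\ref{List}, with the same $n$, $q$ and~$X$.} In particular, they are
not both alternating.

\smallskip
\emph{Alternating groups.} By the last assertion of Proposition~\ref{List},
$T\neq A_{n+2}$. Suppose that $S=A_{n+2}$, so that $n\geq7$ and $q=p$ divides
$n+2$. Then $T$ occurs in (2) or~(3), which leaves $n\in\{7,8,9,11,12\}$ or
$n\geq20$.

For $n=7,9,11,12$, the group $T$ is $G_2(3)$, $J_3$, a subgroup of $M_{24}$, or
$\mathrm{Suz}$, respectively. Then $5$, $11$, $13$ or $49$, respectively,
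divides $|S|$ but not~$|T|$. For $n=8$ we have $T=\Omega_8^+(2)$, as $q$ is
prime. The reflection representation of the Weyl group of type~$E_8$ shows that
$R_3(T)\leq8$, whereas $R_3(A_{10})>8$ since $3\nmid10$. This contradicts
Remark~\ref{Basic}(a). For $n\geq20$ a sporadic group $T$ is too small:
$|T|\leq|\Co_1|<|A_{22}|$ if $n\leq50$, and $|T|\leq|\mathrm{M}|<|A_{53}|$
otherwise. So $T$ is exceptional and $n+2\in\{27,28,29,58,250\}$. The defining
characteristic of~$T$ is $p$ or~$2$, hence not~$23$. But a $23$-cycle is
conjugate to its square in~$S$, contrary to Lemma~\ref{Squares}.

\smallskip
\emph{The remaining pairs.} The degrees in Proposition~\ref{List}(3) are
distinct and do not occur in Table~\ref{Tab}. Hence $S$ and $T$ are different
groups of Table~\ref{Tab} with the same $q$ and~$X$. Using $|S|<|T|$, we read
off that $(S,T)$ is one of
\begin{gather*}
({}^2G_2(q),G_2(q)),\quad ({}^2F_4(q)',F_4(q)),\quad (J_2,G_2(4)),\\
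(M_{23},M_{24}),\quad (\Fi_{22},{}^2E_6(2)),\quad (\Th,E_8(3)),\quad
(J_1,G_2(11)),
\end{gather*}
or that we are in one of the following three cases.

First, $(S,T)=(\Co_3,\Co_2)$. This is impossible, as $3^7$ divides $|\Co_3|$ but
not $|\Co_2|$.

Secondly, $q=r^6$ and $\{S,T\}=\{{}^3D_4(r^2),\Omega_8^-(r^3)\}$. The Sylow
$p$-subgroups have orders $r^{24}$ and $r^{36}$, so $S={}^3D_4(r^2)$. Then
$S\leq T\leq\SL_8(r^3)$. But by Table~\ref{Tab}, every faithful representation
of~$S$ of degree~$8$ has field of definition~$\F_{r^6}$.

Thirdly, $(S,T)=(\Th,E_8(p))$ with $p\neq3$. The class $27A$ of $\Th$ is
rational~\cite{Atlas}, so its elements are conjugate to their squares. This
contradicts Lemma~\ref{Squares}.

\smallskip
\emph{Identification of the groups.} The seven displayed pairs correspond to
(c)--(i), in this order. We have $Z(G)\leq Z(K)\leq Z(X)$. In~(g) all three
centres have order~$3$. In~(h) the Schur multipliers of $S$ and~$T$ are trivial,
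and in the other cases $Z(X)=1$. This determines $G$ and~$K$. The group $X$ is
given by Table~\ref{Tab}, except for the type of the quadratic form in (d)
and~(h).

In (d), we may take $V$ to be the space of elements of trace zero in the split
Albert algebra over~$\F_q$, whose automorphism group is $K=F_4(q)$; see
\cite{GPR}. For an element with diagonal entries $x_i$ and octonion entries
$c_i$, the invariant quadratic form is the quadratic trace
\[
x_1x_2+x_2x_3+x_3x_1-\nu(c_1)-\nu(c_2)-\nu(c_3).
\]
The norm $\nu$ of the split octonions is hyperbolic. On $x_1+x_2+x_3=0$ the
first three terms become $x_1^2+x_1x_2+x_2^2$, which is anisotropic because
$\F_4\not\subseteq\F_q$. Thus $X=\Omega^-_{26}(q)$.

In (h), $V$ is the Lie algebra of $K=E_8(3)$. A Chevalley basis exhibits $V$ as
the orthogonal sum of $120$ hyperbolic planes and the $E_8$ root lattice
modulo~$3$. This lattice has rank~$8$ and determinant~$1$. So the form has
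square determinant and $4\mid n$. It follows that $X=\Omega^+_{248}(3)$ and
$-1\in X$, whence $G\times2<K\times2<X$.
\end{proof}

\begin{rem}\label{Occur}
Each of the cases (c)--(i) occurs, for every $q$ listed, with $N_X(G)$ not
maximal. The inclusions $G<K$ are well known. They hold by construction for the
Ree groups and for $M_{23}$, and the other four can be found in~\cite{Atlas,KW}.
Restrict a minimal module $V$ of~$K$ to~$G$. Then $N_X(G)/GZ(X)$ embeds into the
stabilizer of the isomorphism type of~$V$ in $\Out(G)$. For the Tits group this
gives $N_X(G)={}^2F_4(2)<K$.

In all other cases the stabilizer is trivial, so that $N_X(G)=GZ(X)<KZ(X)<X$.
Indeed, $\Out(G)=1$ for $M_{23}$, $\Th$ and~$J_1$. The outer automorphism of
$3.\Fi_{22}$ inverts the centre, and that of~$J_2$ interchanges the two modules
of dimension~$6$. The remaining Ree groups have only field automorphisms as
outer automorphisms, and these move~$V$ because $\F_q$ is its field of
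definition.
\end{rem}

\begin{rem}\label{Corrections}
Janko's representation~\cite{Janko} of~$J_1$ of degree~$7$ over $\F_{11}$
satisfies Hypothesis~\ref{Hyp}, and its image has long been known to lie in
$G_2(11)$. Thus $N_X(J_1)=J_1<G_2(11)<X$, and none of (a)--(h) holds. The case
is lost in~\cite{Hiss} where $R(T)=7$ is taken to imply that the exceptional
group $T$ is a Ree group, which passes over $G_2(q)$ with $q$ odd. The sign
in~(d) is forced by the computation above, since the invariant quadratic form is
unique up to scalars. The half-spin modules for $\Omega_8^-(q_0)$ are also
missing from the proof in~\cite{Hiss}, but they fall under~(b) and do not affect
the statement.
\end{rem}

\end{document}
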